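\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\C}{\cat{C}}
\newcommand{\Ex}{\cat{Exact}}
\newcommand{\Cmp}{\cat{Cmp}}
\newcommand{\Sure}{\cat{Sure}}
\newcommand{\Fin}{\cat{FinStoch}}
\newcommand{\Borel}{\cat{BorelStoch}}
\newcommand{\Gauss}{\cat{Gauss}}
\newcommand{\Lik}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathbin{\triangleleft}}
\newcommand{\capp}{{\cap}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\eqn}[1]{\llbracket #1\rrbracket}
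\allowdisplaybreaks

\title{Observations and Comparators\\ via Likelihood Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the free theory of exact observations over a partial Markov category.
Di Lavore and Rom\'an showed that, over a Markov category, its morphisms have normal forms computed in the base.
We remove the totality hypothesis and prove that all equations between normal forms come from the chain rule and from the non-uniqueness of conditionals.
We then pass from observing constants to comparing arbitrary variables: every Markov category is the total part of a discrete partial Markov category, and its theory of observations is itself discrete exactly when it has equality tests.
Finally, two counterexamples show that comparators and Bayesian updating cannot be reconciled in general.
\end{abstract}

\section{Introduction}\label{sec:intro}
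Exact conditioning updates a probabilistic model on the information that an equation holds.
The equation can be of two kinds.
An \emph{observation} says that a variable has a known value.
A \emph{comparison} says that two variables, both possibly random, have the same value.
Observations are the data of Bayesian inference, while comparisons express constraints such as the agreement between an agent and its predictor~\cite{DLR23}.

The difference already shows in von Neumann's trick~\cite{vN51}.
We own a coin that lands heads with probability $2/3$, and we would like a fair one.
We toss it twice and impose that the first toss equal the opposite of the second.
The two surviving outcomes are equally likely (Table~\ref{tab:coin}), so the first toss is now fair.
Observing tosses could never achieve this: afterwards, each toss is either known or as biased as before.

\begin{table}[h!]
\centering
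\caption{Two tosses of a biased coin.}\label{tab:coin}
\begin{tabular}{|c|cc|}
\hline
 & second = \emph{heads} & second = \emph{tails}\\
\hline
first = \emph{heads} & $4/9$ & $\mathbf{2/9}$\\
first = \emph{tails} & $\mathbf{2/9}$ & $1/9$\\
\hline
\end{tabular}
\end{table}

Di Lavore and Rom\'an introduced partial Markov categories as an algebra for both operations~\cite{DLR23}.
Their main theorem concerns observations.
It takes a Markov category $\C$ with conditionals, freely adds an observation for each constant, and shows that every morphism of the resulting category $\Ex(\C)$ is an effect multiplied by a morphism of $\C$, its posterior.
The theorem does not say when two such normal forms are equal.
For instance, it does not say whether a process determines its posterior, or whether distinct morphisms of $\C$ stay distinct.
Comparisons are outside its scope.
This leads to our question.
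\begin{center}
\emph{Which equations do exact observations satisfy,\\ and how far do they extend to comparisons?}
\end{center}

The first half has a complete answer.
Likelihoods obey the chain rule: the likelihood of a pair of values is that of the first, times that of the second given the first.
Posteriors are obtained by evaluating a conditional at the observed value, and conditionals are only determined almost surely.
We prove that these two facts account for every equation of $\Ex(\C)$.

For the second half, the statement one would hope for is the following.
\begin{itemize}
\item[$(\ast)$] \emph{For every Markov category $\C$ there is a category with comparators and conditionals that contains $\Ex(\C)$ and whose normalisations belong to $\C$.}
\end{itemize}
We show that $(\ast)$ holds for every $\C$ if we ask to contain only $\C$.
It holds as stated when $\C$ has equality tests, as finite, Borel and Gaussian kernels do.
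In general it is false, even if we give up conditionals and normalisations altogether.

\subsection{Contributions}
Our main result is a complete description of the morphisms of $\Ex(\C)$ and of their equality (Theorem~\ref{th:main}).
It holds over any partial Markov category, total or not, and its existence part recovers the main theorem of~\cite{DLR23}.
We deduce that a Markov category is the total part of its theory of observations (Corollary~\ref{cor:total}), and that supported observations have unique posteriors precisely under the hypothesis of Stein and Staton (Corollary~\ref{cor:supports}).
We also compute the theory for Borel and Gaussian kernels (Propositions~\ref{prop:borel} and~\ref{prop:gauss}).

Section~\ref{sec:comparators} extends every Markov category to a discrete partial Markov category, with no further hypothesis (Theorem~\ref{th:sure}).
It then characterises when $\Ex(\C)$ is the free category with comparators over $\C$ (Theorem~\ref{th:tests}).

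Finally, Section~\ref{sec:obstructions} refutes $(\ast)$.
Freely adding comparators can destroy conditionals (Theorem~\ref{th:coin}), and some observations lose their posterior in \emph{every} category with comparators (Theorem~\ref{th:plane}).
The second result disproves the embedding stated in~\cite[Proposition V.2]{DLR23}.

\subsection{Related work}
\paragraph*{Partial Markov categories}
We build on~\cite{DLR23} and, through it, on the synthetic probability of Cho and Jacobs~\cite{CJ19} and Fritz~\cite{Fri20}.
Di Lavore, Rom\'an and Soboci\'nski revisit the construction under the name of processes with exact observations~\cite{DLRS25}.
The presentation of comparators by caps is due to Lorenz and Tull~\cite{LT23} and is proved in~\cite{DLRSS25}.

\paragraph*{Exact conditioning}
Stein and Staton~\cite{SS21,SS24} define a category $\mathbf{Cond}(\C)$ of programs up to contextual equivalence, for Markov categories with conditionals and precise supports, and prove it conservative over $\C$.
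Our programs (Definition~\ref{def:programs}) are theirs, but we determine provable equality and assume nothing about supports.
They also note that finite and Gaussian comparisons can be encoded as observations.
Theorem~\ref{th:tests} identifies when such an encoding exists; its condition resembles Fichtner's criterion for point-regular varieties~\cite{Fic70}.

\paragraph*{Complete axiomatisations}
Completeness theorems for conditioning are known for particular models, such as Boolean circuits~\cite{PTSZ24} and Gaussian programs~\cite{SS21,SZPS24}.
We know of no earlier one that is uniform in the base category.

\paragraph*{Partialisation}
Shah Mohammed~\cite{SM25} builds a partial Markov category of spans over a Markov category with conditionals in which deterministic monomorphisms have pullbacks and are closed under tensoring.
The composition in Theorem~\ref{th:sure} follows his.
We replace subobjects by almost-sure equations, in the spirit of the free support completion of~\cite{FGL23}, and this removes the hypotheses on monomorphisms.
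They fail, for example, in $\Gauss$, where two distinct points have no pullback.

\section{Preliminaries}\label{sec:prelim}
We fix notation and recall the two ways of conditioning.
Categories are taken to be small and strict monoidal, and we compose in diagrammatic order.

\subsection{Partial Markov categories}
A \emph{copy-discard category} is a symmetric monoidal category whose objects carry commutative comonoids $(\delta_X,\eps_X)$, compatibly with the tensor.
\emph{Copy-discard functors} are strict symmetric monoidal functors that preserve them.
We write $\sigma$ for symmetries, $\pi_1,\pi_2$ for projections, and $\pair{f,g}=\delta;(f\otimes g)$.

A \emph{state} is a morphism out of $I$ and an \emph{effect} is a morphism into $I$.
For an effect $e\colon X\to I$ and $g\colon X\to Y$ we write $e\cdot g=\pair{e,g}$.
Effects on $X$ form a commutative monoid with unit $\eps_X$.
A morphism $g$ is \emph{total} if $g;\eps=\eps$, \emph{deterministic} if $g;\delta=\pair{g,g}$, and \emph{quasi-total} if $g=(g;\eps)\cdot g$.
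Precomposing with a deterministic morphism preserves quasi-totality.
Deterministic isomorphisms are total and have deterministic inverses.
A \emph{point} is a total deterministic state.

For $m\colon X\to K$, $c\colon K\otimes X\to Y$ and a point $k$ of $K$, put
\begin{align*}
m\cc c&=\delta_X;((m;\delta_K)\otimes\id_X);(\id_K\otimes c),\\
c(k)&=(k\otimes\id_X);c.
\end{align*}
For $n\colon K\otimes X\to L$ and $b\colon L\otimes K\otimes X\to Y$, the comonoid axioms and determinism of $k$ give
\begin{align}
m\cc(n\cc b)&=(m\cc n)\cc((\sigma_{K,L}\otimes\id);b),\label{eq:assoc}\\
(n\cc b)(k)&=n(k)\cc((\id_L\otimes k\otimes\id);b).\label{eq:subst}
\end{align}

\begin{definition}[\cite{DLR23,DLRSS25}]
A \emph{conditional} of $f\colon X\to K\otimes Y$ is a quasi-total $c$ with $f=(f;\pi_1)\cc c$.
A \emph{normalisation} of $f\colon X\to Y$ is a quasi-total $g$ with $f=(f;\eps)\cdot g$.
A \emph{partial Markov category} is a copy-discard category in which all conditionals exist.
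It is a \emph{Markov category} if all its morphisms are total.
\end{definition}

Thus, as in~\cite{DLR23}, our Markov categories have conditionals.
Normalisations are the conditionals with $K=I$.
In a Markov category, $u,v\colon X\to Z$ are \emph{$w$-almost surely equal} if $w;\pair{\id,u}=w;\pair{\id,v}$.

\begin{lemma}\label{lem:scaled}
If $e$ is an effect and $g$ is quasi-total, then $g$ is a normalisation of $e\cdot g$, and every conditional of $g$ is a conditional of $e\cdot g$.
\end{lemma}
\begin{proof}
We have $((e\cdot g);\eps)\cdot g=e\cdot(g;\eps)\cdot g=e\cdot g$, and $(e\cdot m)\cc c=e\cdot(m\cc c)$.
\end{proof}

\begin{example}
Markov kernels between nonempty finite sets, Markov kernels between nonempty standard Borel spaces, and affine maps with Gaussian noise form Markov categories $\Fin$, $\Borel$ and $\Gauss$~\cite[Section 11]{Fri20}.
We write $\Fin_{\le1}$ and $\Borel_{\le1}$ for subprobability kernels on the same objects.
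\end{example}

\subsection{Observations and comparators}
\begin{definition}
In a copy-discard category, an \emph{observation} of a point $k$ of $K$ is an effect $k^\circ\colon K\to I$ with
\[
\text{(O1)}\ \ k^\circ\cdot\id_K=k^\circ;k,\qquad
\text{(O2)}\ \ k;k^\circ=\id_I.
\]
A \emph{cap} on $K$ is an effect $\capp\colon K\otimes K\to I$ with
\[
\delta;\capp=\eps,\qquad \capp\cdot\pi_1=\capp\cdot\pi_2.
\]
\end{definition}

Axiom (O1) evaluates conditionals at the observed value:
\begin{equation}\label{eq:eval}
(m\cc c);(k^\circ\otimes\id)=(m;k^\circ)\cdot c(k).
\end{equation}

\begin{lemma}\label{lem:unique}
A point has at most one observation, and an object has at most one cap.
If $K$ has a cap, then $(k\otimes\id);\capp$ is an observation of each point $k$ of $K$.
\end{lemma}
\begin{proof}
If $a,b$ are observations of $k$, then $a\cdot b=(a\cdot\id);b=a;k;b=a$, and symmetrically $a\cdot b=b$.
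If $a,b$ are caps, then $a\cdot\id=a\cdot\pair{\pi_1,\pi_2}=a\cdot(\pi_1;\delta)$.
Hence $a\cdot b=a\cdot(\pi_1;\delta;b)=a$, and symmetrically $a\cdot b=b$.
For the last claim, precompose the first cap axiom with $k$ and the second with $k\otimes\id$.
\end{proof}

By uniqueness, copy-discard functors preserve observations and caps, and $(k\otimes l)^\circ=k^\circ\otimes l^\circ$ and $\id_I^\circ=\id_I$.
For the same reason, caps are commutative, compatible with the tensor, and invariant under deterministic isomorphisms.
A commutative and tensor-compatible family of caps is equivalent to the \emph{comparators} of~\cite{DLR23}, that is, to partial Frobenius multiplications $\mu=\capp\cdot\pi_1$~\cite[Section 2]{DLRSS25}.
So a category has comparators exactly when each object has a cap.
A partial Markov category with comparators is called \emph{discrete}.
In $\Fin_{\le1}$ and $\Borel_{\le1}$, the cap is the indicator of the diagonal.

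\begin{definition}
For a copy-discard category $\C$, let $\Ex(\C)$ be the copy-discard category obtained by freely adding an observation of every point of $\C$.
Let $\Cmp(\C)$ be the one obtained by freely adding a cap on every object.
\end{definition}

The category $\Ex(\C)$ is the category of constrained processes of~\cite[Definition V.1]{DLR23}, with (O2) made explicit; this equation holds for every observation built from a comparator.
By Lemma~\ref{lem:unique}, a copy-discard functor from $\C$ to a category with comparators extends uniquely to $\Ex(\C)$.
In particular, there is a canonical functor $\Ex(\C)\to\Cmp(\C)$.

\section{The theory of exact observations}\label{sec:exact}
We describe $\Ex(\C)$ in terms of $\C$ alone, first its effects and then its posteriors.
In the first two subsections, $\C$ is any partial Markov category.

\subsection{Likelihood monoids}
\begin{definition}
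A \emph{likelihood} on an object $X$ assigns an element $\lambda(m,k)$ of a commutative monoid to each $m\colon X\to K$ and each point $k$ of $K$, so that
\begin{align*}
\lambda(\eps_X;k,\ k)&=1,\tag{L1}\\
\lambda(m\cc c,\ k\otimes l)&=\lambda(m,k)\,\lambda(c(k),l),\tag{L2}\\
\lambda(m;\sigma,\ l\otimes k)&=\lambda(m,k\otimes l),\tag{L3}
\end{align*}
for all morphisms and points of the appropriate types.
The \emph{likelihood monoid} $\Lik(X)$ is the commutative monoid presented by generators $[m,k]$ and these relations.
For an effect $p$ of $\C$, we abbreviate $[p,\id_I]$ to $[p]$.
\end{definition}

Likelihoods on $X$ are the same as homomorphisms out of $\Lik(X)$.
By (O2), \eqref{eq:eval} and Lemma~\ref{lem:unique}, the assignment $(m,k)\mapsto m;k^\circ$ is a likelihood.
We write $e\mapsto\bar e$ for the resulting homomorphism $\Lik(X)\to\Ex(\C)(X,I)$.

\begin{lemma}\label{lem:iso}
We have $[\pair{m,n},k\otimes l]=[m,k][n,l]$, so every element of $\Lik(X)$ is a generator.
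If $\varphi$ is a deterministic isomorphism, then $[m;\varphi,\,k;\varphi]=[m,k]$.
\end{lemma}
\begin{proof}
The first claim is (L2) for $c=\pi_2;n$.
For the second, (L1) and (L2) give $[m,k]=[m;\pair{\id,\varphi},\,k\otimes(k;\varphi)]$.
By (L3), this is $[m;\pair{\varphi,\id},\,(k;\varphi)\otimes k]$.
Since $\pair{\varphi,\id}=\varphi;\pair{\id,\varphi^{-1}}$, the first step applied to $m;\varphi$ and $\varphi^{-1}$ identifies it with $[m;\varphi,\,k;\varphi]$.
\end{proof}

\begin{definition}
For $e\in\Lik(X)$, let $Q_e(X,Y)$ be the set of quasi-total $g\colon X\to Y$ with $e\,[g;\eps]=e$.
Let $\equiv_e$ be the least equivalence relation on it such that
\[
c(k)\equiv_e c'(k)
\]
whenever $c$ and $c'$ are conditionals of the same morphism $f\colon X\to K\otimes Y$ and $[f;\pi_1,\,k]=e$.
\end{definition}

Here $c(k)$ does belong to $Q_e(X,Y)$: it is quasi-total, and (L2) applies to $f;\pi_1=(f;\pi_1)\cc(c;\eps)$.
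When $\C$ is a Markov category, $Q_e(X,Y)$ is the whole of $\C(X,Y)$.

\begin{lemma}\label{lem:monotone}
If $g\equiv_e g'$, then $g\equiv_{e'e}g'$ for every $e'\in\Lik(X)$.
\end{lemma}
\begin{proof}
Clearly $Q_e\subseteq Q_{e'e}$.
Write $e'=[m',k']$, and let $c,c'$ be conditionals of $f$ with $[f;\pi_1,k]=e$.
Then $\eps\otimes c$ and $\eps\otimes c'$ are conditionals of $\pair{m',f}\colon X\to(K'\otimes K)\otimes Y$.
Its marginal has likelihood $e'e$ at $k'\otimes k$, and the two conditionals take the values $c(k)$ and $c'(k)$ there.
\end{proof}

\subsection{Uniqueness of normal forms}
To prove that two morphisms differ, we need an invariant of all the ways of writing them.
We first list the steps by which one way of writing can be turned into another.

\begin{definition}\label{def:programs}
A \emph{program} $X\to Y$ is a pair $(f,k)$ of a morphism $f\colon X\to K\otimes Y$ of $\C$ and a point $k$ of $K$.
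It \emph{denotes} $f;(k^\circ\otimes\id_Y)$.
Let $\sim$ be the equivalence relation on programs generated by three moves:
\begin{enumerate}
\item[(M1)] $(k\otimes f,\ k\otimes l)\sim(f,l)$;
\item[(M2)] $(f;(\varphi\otimes\id),\ k;\varphi)\sim(f,k)$, for each deterministic isomorphism $\varphi$;
\item[(M3)] for $u\colon X\to K\otimes Z$ and $v\colon K\otimes Z\to L\otimes Y$,
\begin{multline*}
(u;(\delta_K\otimes\id_Z);(\id_K\otimes v),\ k\otimes l)\\
\sim(u;(\id_K\otimes v(k)),\ k\otimes l).
\end{multline*}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:programs}
Every morphism of $\Ex(\C)$ is denoted by a program, and programs with the same denotation are related by $\sim$.
\end{lemma}
\begin{proof}[Proof sketch]
Programs modulo $\sim$ form a copy-discard category with observations.
Appendix~\ref{app:proofs} gives the full proof.
\end{proof}

\begin{theorem}[Completeness]\label{th:main}
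Let $\C$ be a partial Markov category.
Every morphism $X\to Y$ of $\Ex(\C)$ has the form $\bar e\cdot g$, with $e\in\Lik(X)$ and $g\in Q_e(X,Y)$.
For two such forms,
\[
\bar e\cdot g=\bar e'\cdot g'\quad\Longleftrightarrow\quad e=e'\ \text{ and }\ g\equiv_e g'.
\]
Moreover, $g$ is a normalisation of $\bar e\cdot g$, and the conditionals of $g$ in $\C$ are conditionals of $\bar e\cdot g$.
In particular, $\Ex(\C)$ is a partial Markov category.
\end{theorem}
\begin{proof}
By \eqref{eq:eval}, a program $(f,k)$ denotes $\bar e\cdot c(k)$, where $e=[f;\pi_1,k]$ and $c$ is any conditional of $f$.
With Lemma~\ref{lem:programs}, this gives the existence of normal forms.
It also gives the implication from right to left.
The claims on normalisations and conditionals follow from Lemma~\ref{lem:scaled}.

For the converse implication, let $N(f,k)$ be the pair formed by $e$ and the $\equiv_e$-class of $c(k)$.
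By definition of $\equiv_e$, it does not depend on $c$.
By Lemma~\ref{lem:monotone}, $\Lik(X)$ acts on such pairs by multiplying the first component.
We claim that, for all $m\colon X\to K$ and $c\colon K\otimes X\to L\otimes Y$,
\begin{equation}\label{eq:key}
N(m\cc c,\ k\otimes l)=[m,k]\cdot N(c(k),l).
\end{equation}
Let $n=c;\pi_1$ and let $b$ be a conditional of $c$.
By \eqref{eq:assoc}, the morphism $m\cc c$ has marginal $m\cc n$ on $K\otimes L$ and conditional $(\sigma\otimes\id);b$.
By \eqref{eq:subst}, the morphism $c(k)$ has marginal $n(k)$ on $L$ and conditional $(\id\otimes k\otimes\id);b$.
The first conditional at $k\otimes l$ and the second at $l$ both equal $(l\otimes k\otimes\id);b$.
The first components of \eqref{eq:key} agree by (L2), which proves the claim.

We now check that the three moves preserve $N$.

(M1) We have $k\otimes f=(\eps;k)\cc(\pi_2;f)$, so \eqref{eq:key} and (L1) apply.

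(M2) If $f$ has marginal $m$ and conditional $c$, then $f;(\varphi\otimes\id)$ has marginal $m;\varphi$ and conditional $(\varphi^{-1}\otimes\id);c$.
The latter takes the value $c(k)$ at $k;\varphi$, and Lemma~\ref{lem:iso} applies.

(M3) Factor $u=m\cc d$.
The two sides of the move are $m\cc c$ and $m\cc c'$, where $c=\pair{\pi_1,d};v$ and $c'=d;v(k)$.
Since $c(k)=d(k);v(k)=c'(k)$, Equation~\eqref{eq:key} applies.

By Lemma~\ref{lem:programs}, $N$ depends only on the denotation.
Finally, let $e=[m,k]$ and $g\in Q_e(X,Y)$.
Then $\bar e\cdot g$ is denoted by $(\pair{m,g},k)$.
This program has marginal $(g;\eps)\cdot m$, of likelihood $[g;\eps]\,e=e$.
It has conditional $\pi_2;g$, because $g$ is quasi-total.
So $N$ recovers both $e$ and the class of $g$ from $\bar e\cdot g$.
\end{proof}

\subsection{Some consequences for Markov categories}
By the theorem, the monoid of effects on $X$ is $\Lik(X)$, and we drop the bar from now on.
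We can therefore separate effects by exhibiting a likelihood.
The likelihoods in this subsection take values in $\{0,1\}$ under multiplication.

\begin{corollary}\label{cor:total}
For a Markov category $\C$, the functor $\C\to\Ex(\C)$ is faithful and its image consists of the total morphisms.
Moreover, $[m,k]=1$ if and only if $m=\eps;k$.
\end{corollary}
\begin{proof}
We have $m\cc c=\eps;(k\otimes l)$ if and only if $m=\eps;k$ and $c(k)=\eps;l$.
So the truth value of $m=\eps;k$ is a likelihood, which gives the last claim.
If $f$ has marginal $\eps;k$, each of its conditionals satisfies $c(k)=f;\pi_2$.
Hence $\equiv_1$ is equality.
Finally, $e\cdot g$ is total exactly when $e=1$.
\end{proof}

For a state $m$ and a point $k$, write $k\ll m$ if $k;u=k;v$ whenever $u$ and $v$ are $m$-almost surely equal.
Following Stein and Staton~\cite{SS21,SS24}, $\C$ has \emph{precise supports} if, for all states $m$, morphisms $c$ and points $k,l$,
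\[
k\otimes l\ll m\cc c\quad\Longleftrightarrow\quad k\ll m\ \text{ and }\ l\ll k;c.
\]
This is the chain rule (L2) for the relation $\ll$.

\begin{corollary}\label{cor:supports}
A Markov category $\C$ has precise supports if and only if supported observations have unique posteriors, that is, $\equiv_{[m,k]}$ is equality on every $\C(I,Y)$ whenever $k\ll m$.
\end{corollary}
\begin{proof}
Under precise supports, the truth value of $k\ll m$ is a likelihood on $I$.
If $k\ll m$, then every pair $(m',k')$ with $[m',k']=[m,k]$ also has $k'\ll m'$.
Two conditionals of a state with marginal $m'$ are $m'$-almost surely equal, so they agree at $k'$.

Conversely, assume uniqueness.
Note that if $\equiv_{[m,k]}$ is equality, then $k\ll m$, because $m$-almost surely equal morphisms are conditionals of the same state.
If $k\otimes l\ll m\cc c$, then $\equiv_e$ is equality for $e=[m,k][k;c,\,l]$.
By Lemma~\ref{lem:monotone}, it is equality for both factors, so $k\ll m$ and $l\ll k;c$.

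The remaining implication always holds.
Let $u,v$ be $(m\cc c)$-almost surely equal.
By \eqref{eq:assoc}, $c\cc(\sigma;u)$ and $c\cc(\sigma;v)$ are $m$-almost surely equal, so they agree at $k$ if $k\ll m$.
By \eqref{eq:subst}, $u(k)$ and $v(k)$ are then $(k;c)$-almost surely equal, so they agree at $l$ if $l\ll k;c$.
\end{proof}

\subsection{Some theories of observations}
\begin{proposition}\label{prop:borel}
The canonical functor $\Ex(\Borel)\to\Borel_{\le1}$ is an isomorphism, and likewise for $\Fin$.
\end{proposition}
\begin{proof}
Points are Dirac measures.
The functor sends $[m,k]\cdot g$ to $p\cdot g$, where $p(x)=m(\{k\}\mid x)$.
Every subprobability kernel into a nonempty space has this form.

Let $\chi\colon K\to\{0,1\}$ be the indicator of $k$, so that $B_p=m;\chi$ is the coin of bias $p$.
The morphism $m;\pair{\chi,\id}$ has a conditional that returns $k$ on the bit $1$.
By (L1)--(L3),
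\[
[m,k]=[m;\pair{\id,\chi},k\otimes1]=[m;\pair{\chi,\id},1\otimes k]=[B_p,1].
\]
So $p$ determines $e=[m,k]$.
If $p\cdot g=p\cdot g'$, then $g$ and $g'$ agree wherever $p>0$.
The kernel that runs $g$ on both bits, and the one that runs $g'$ on $1$ and $g$ on $0$, are then conditionals of $\pair{B_p,g}$.
Hence $g\equiv_e g'$.
\end{proof}

Over all Borel kernels, then, an observation of probability zero identifies all posteriors.
This agrees with Stein and Staton's analysis of supports in $\Borel$~\cite{SS21}.
Gaussian observations retain much more.

\begin{proposition}\label{prop:gauss}
In $\Gauss$, let $V$ be the vector space of affine functions $X\to\mathbb{R}$.
The elements of $\Lik(X)$ correspond bijectively to triples $(U,r,q)$, where $U\subseteq V$ is a subspace, $r\in\mathbb{N}$, and $q\in\mathrm{Sym}^2(V/U)$ is a sum of $r$ squares, possibly zero.
They multiply by adding each component.
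For $e=(U,r,q)$, we have $g\equiv_e g'$ if and only if $g$ and $g'$ have the same covariance and the coordinates of their means agree modulo $U$.
\end{proposition}
\begin{proof}[Proof sketch]
The subspace $U$ collects the noiseless constraints, $r$ is the rank of the observed noise, and $q$ is the squared Mahalanobis distance to the observed value.
Appendix~\ref{app:proofs} gives the full proof.
\end{proof}

The pair $(U,q)$ plays the role of the partial quadratic functions of~\cite{SZPS24}.
The rank $r$ is a further invariant, similar to the order of an infinitesimal weight in the work of J.~Jacobs~\cite{Jac21}.

\section{Adding comparators}\label{sec:comparators}
We turn to the positive part of $(\ast)$.
In this section, $\C$ is a Markov category.

\subsection{A discrete extension of any Markov category}
We let a comparison succeed on those inputs for which it holds almost surely.
Since $\C$ need not have a subobject of such inputs, we record them as a set of morphisms.

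\begin{definition}
For $u,v\colon X\to Z$, let $\eqn{u=v}$ be the set of morphisms $w$ into $X$ such that $u$ and $v$ are $w$-almost surely equal.
Sets of this form are the \emph{constraints} on $X$.
We write $\top=\eqn{\eps=\eps}$ and $g^*S=\{w\mid w;g\in S\}$.
\end{definition}

\begin{lemma}\label{lem:constraints}
For all morphisms of the appropriate types:
\begin{enumerate}
\item[(i)] $\eqn{u=v}\subseteq\eqn{u;h=v;h}$, and $w;u=w;v$ for each $w\in\eqn{u=v}$;
\item[(ii)] $\eqn{u=v}\cap\eqn{u'=v'}=\eqn{\pair{u,u'}=\pair{v,v'}}$;
\item[(iii)] $g^*\eqn{u=v}=\eqn{g;\pair{\id,u}=g;\pair{\id,v}}\subseteq\eqn{g;u=g;v}$.
\end{enumerate}
In particular, constraints are closed under $\cap$ and $g^*$.
\end{lemma}
\begin{proof}
Part (i) follows by postcomposition.
For (ii), coassociativity lets us replace $u$ by $v$ and then $u'$ by $v'$ in $w;\pair{\id,\pair{u,u'}}$; the other inclusion follows from (i) and totality.

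The equality in (iii) is the causality property~\cite[Proposition 11.34]{Fri20}.
Let $c$ be a conditional of $w;\pair{g,\id}$.
Up to a symmetry, $w;\pair{\id,\,g;\pair{\id,u}}$ equals $(w;g;\pair{\id,u})\cc c'$, where $c'$ discards the output of $u$ and applies $c$.
It thus depends on $u$ only through $w;g;\pair{\id,u}$, which gives one inclusion.
The other follows by discarding the first output.
The last inclusion is an instance of (i).
\end{proof}

\begin{theorem}\label{th:sure}
For every Markov category $\C$ there is a discrete partial Markov category $\Sure(\C)$, with the same objects, whose category of total morphisms is $\C$.
Its normalisations and conditionals can all be chosen in $\C$.
\end{theorem}
\begin{proof}
A morphism $X\to Y$ is a pair $(S,g)$ of a constraint on $X$ and a morphism $g\colon X\to Y$ of $\C$.
We identify $(S,g)$ with $(S,g')$ when $S\subseteq\eqn{g=g'}$.
Put
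\begin{align*}
(S,g);(T,h)&=(S\cap g^*T,\ g;h),\\
(S,g)\otimes(T,h)&=(\pi_1^*S\cap\pi_2^*T,\ g\otimes h).
\end{align*}

To see that these are well defined, suppose $S\subseteq\eqn{g=g'}$ and $T\subseteq\eqn{h=h'}$, and use Lemma~\ref{lem:constraints}.
By (i), $S\cap g^*T=S\cap g'^*T$, and this set lies in $\eqn{g;h=g';h}$.
By (iii), it lies in $\eqn{g';h=g';h'}$.
For the tensor, apply (ii) and (iii) to $g\otimes h=\pair{\pi_1;g,\ \pi_2;h}$.

Pullback preserves intersections and satisfies $(g;h)^*=g^*h^*$.
Hence both operations are associative and unital, and the symmetries $(\top,\sigma)$ are natural.
The interchange law follows from $(g\otimes h);\pi_1=\pi_1;g$ and $(g\otimes h);\pi_2=\pi_2;h$, which hold by totality.
The functor $g\mapsto(\top,g)$ is strict symmetric monoidal and supplies the comonoids.
It is faithful because $\id\in\top$.
Since $(S,g);\eps=(S,\eps)$, its image consists of the total morphisms.

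We have $(S,\eps)\cdot(\top,g)=(S,g)$, so Lemma~\ref{lem:scaled} provides normalisations and conditionals in $\C$.
Finally, let $\Delta=\eqn{\pi_1=\pi_2}$.
Then $(\Delta,\eps)$ is a cap, because $\delta^*\Delta=\top$ and $(\Delta,\pi_1)=(\Delta,\pi_2)$.
\end{proof}

\begin{corollary}
The functor $\C\to\Cmp(\C)$ is faithful, and its image consists of the total morphisms.
\end{corollary}
\begin{proof}
The faithful functor $\C\to\Sure(\C)$ factors through it.
Every morphism of $\Cmp(\C)$ has the form
\begin{equation}\label{eq:cmpform}
u;(\capp_K\otimes\id_Y),\quad u\colon X\to K\otimes K\otimes Y\text{ in }\C,
\end{equation}
since these morphisms contain the generators and are closed under composition and tensor.
Write $u=m\cc c$ with $m\colon X\to K\otimes K$.
If \eqref{eq:cmpform} is total, its image in $\Sure(\C)$ has constraint $m^*\Delta=\top$.
Then $m\in\Delta$, so $m=m;\pi_1;\delta$.
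Hence $u=u';(\delta\otimes\id)$ for $u'=(m;\pi_1)\cc((\delta\otimes\id);c)$, and \eqref{eq:cmpform} equals $u';\pi_2$.
\end{proof}

In $\Sure(\C)$, an observation that is not almost surely true fails, and no prior is updated.
To combine comparators with updating, we need something more from $\C$.

\subsection{Equality tests}
\begin{definition}
An \emph{equality test} on $K$ is a morphism $h\colon K\otimes K\to T$ of $\C$ with a point $t$ of $T$ such that
\[
\delta;h=\eps;t\qquad\text{and}\qquad\pi_1\equiv_{[h,t]}\pi_2.
\]
\end{definition}

\begin{theorem}\label{th:tests}
For a Markov category $\C$, the following are equivalent:
\begin{enumerate}
\item[(i)] every object of $\C$ has an equality test;
\item[(ii)] $\Ex(\C)$ is a discrete partial Markov category;
\item[(iii)] $\Ex(\C)\to\Cmp(\C)$ is an isomorphism.
\end{enumerate}
In this case $(\ast)$ holds for $\C$, and Theorem~\ref{th:main} describes $\Cmp(\C)$.
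\end{theorem}
\begin{proof}
The effects on $K\otimes K$ are the $[h,t]$.
The two cap axioms translate into the two conditions of an equality test, the first by Corollary~\ref{cor:total} and the second by Theorem~\ref{th:main}.
So (i) and (ii) are equivalent.
Under (ii), there is a functor $\Cmp(\C)\to\Ex(\C)$ that fixes $\C$.
Its two composites with the canonical functor fix $\C$, so they fix observations and caps by Lemma~\ref{lem:unique}, and they are identities.
Conversely, (iii) gives caps in $\Ex(\C)$.
\end{proof}

\begin{example}
We have $\pi_1\equiv_{[h,t]}\pi_2$ whenever some $s\colon T\otimes K\otimes K\to K$ satisfies $h\cc s=\pair{h,\pi_1}$ and $s(t)=\pi_2$.
In $\Gauss$, take $h(x,y)=x-y$, $t=0$ and $s(z,x,y)=y+z$.
In $\Fin$ and $\Borel$, take the indicator of the diagonal, $t=1$, $s(1,x,y)=y$ and $s(0,x,y)=x$.
Thus $\Borel_{\le1}$ is the free copy-discard category with comparators over $\Borel$, and Proposition~\ref{prop:gauss} describes the free one over $\Gauss$.
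\end{example}

\section{Obstructions to comparators}\label{sec:obstructions}
We show that Theorems~\ref{th:sure} and~\ref{th:tests} have no common unconditional strengthening of the form $(\ast)$.
The first obstruction concerns normalisations.
The second concerns comparators alone.

\subsection{Von Neumann's coin}
Let $B=\{0,1\}$, let $\neg$ be negation, and let $\beta$ be the coin that returns $1$ with probability $2/3$.
Let $\cat{V}$ be the subcategory of $\Fin$ on the objects $B^n$ whose morphisms make finitely many independent tosses of $\beta$ and return, in each coordinate, a constant, an input or a toss, possibly negated.

This is a Markov category.
It is closed under composition and tensor, and it contains the comonoids.
To condition on a block of outputs, we read off the tosses that occur in the block and repeat the others.
It also has precise supports.
Indeed, the support of a state $m$ is cut out by equations between constants and possibly negated coordinates, so $k\ll m$ exactly when $m$ gives $k$ positive probability.

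In a category with comparators under $\cat{V}$, von Neumann's trick is the state
\[
f=(\beta\otimes(\beta;\neg));\mu.
\]

\begin{theorem}\label{th:coin}
The state $f$ has no normalisation in $\Cmp(\cat{V})$, which is therefore not a partial Markov category.
Moreover, let $\cat{V}\to\cat{D}$ be a copy-discard functor into a category with comparators, in which $f$ is normalised by a state coming from $\cat{V}$.
Then $\Ex(\cat{V})\to\cat{D}$ identifies two different posteriors of an observation of probability $2/9$.
\end{theorem}
\begin{proof}
The states of $B$ in $\cat{V}$ are $0$, $1$, $\beta$ and $\beta;\neg$.
None is invariant under negation.

The functor $\Cmp(\cat{V})\to\Fin_{\le1}$ sends $f$ to $(2/9,2/9)$, so it would send a normalisation of $f$ to $(1/2,1/2)$.
Write this normalisation in the form \eqref{eq:cmpform}.
Its image has mass $1$, so the comparison succeeds with probability $1$, and the image is a marginal of $u$.
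The fair coin would then belong to $\cat{V}$, a contradiction.

Now suppose $f=p\cdot g$ in $\cat{D}$, where $p=f;\eps$ and $g$ comes from $\cat{V}$.
Comparators are commutative and invariant under the deterministic isomorphism $\neg$, so $f;\neg=f$.
Hence $p\cdot g=p\cdot(g;\neg)$.
Let $q=(\beta;0^\circ)\cdot(\beta;\neg;0^\circ)$.
By (O1) and Lemma~\ref{lem:unique}, $\mu;0^\circ=0^\circ\otimes0^\circ$, so $q=f;0^\circ=p\cdot(g;0^\circ)$.
Therefore $q\cdot g=q\cdot(g;\neg)$ in $\cat{D}$.
These two morphisms differ in $\Ex(\cat{V})$, because $q$ evaluates to $2/9$ in $\Fin_{\le1}$.
\end{proof}

\subsection{An observation that no comparator respects}
The previous obstruction disappears if we may add a fair coin.
The next one cannot be repaired by adding morphisms.
It uses a constant that exists only in the presence of a parameter, so that it can be compared with but not observed.

Let $P=\mathbb{R}^2$, with points $t=(0,1)$ and $o=(0,0)$.
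We define a subcategory $\cat{G}$ of $\Borel$ on the objects $P^n$.
A morphism, on inputs $x_i=(a_i,b_i)$, draws finitely many independent standard normal variables of two kinds, written $\nu$ and $\xi$.
An \emph{abscissa} is $0$, some $a_i$, or some $\nu$.
Each $\xi$ is attached to one abscissa $\alpha_\xi$.
Each output must be one of
\[
x_i,\qquad t,\qquad(\alpha,0),\qquad(\alpha_\xi,\ \alpha_\xi\,\xi),
\]
where $\alpha$ is an abscissa.
Let $\cat{G}_0$ be the subcategory in which each output is some $x_i$ or $t$.

\begin{lemma}\label{lem:plane}
Both $\cat{G}$ and $\cat{G}_0$ are Markov categories.
Two morphisms of $\cat{G}$ that are almost surely equal for a state $m$ agree on the topological support of $m$.
\end{lemma}
\begin{proof}
The first coordinate of an output is again an abscissa, which gives closure under composition.
Closure under tensor and the comonoids are clear.

Given a block of outputs, call $\nu$ \emph{seen} if it is the first coordinate of one of them, and $\xi$ \emph{seen} if $(\alpha_\xi,\alpha_\xi\xi)$ is one of them.
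The block is a function of the inputs and the seen variables, so it is independent of the unseen ones.
A conditional reads each seen $\nu$ off the block, copies the output of each seen $\xi$, and draws the unseen variables again.
It belongs to $\cat{G}$, and to $\cat{G}_0$ if the original morphism does.

Outputs are continuous in the inputs, so all these kernels are weakly continuous.
The set on which two of them agree is closed, and it contains the support of $m$ if it has full measure.
\end{proof}

We now make $\cat{G}$ available only in the presence of a parameter.
The category $\cat{W}$ has objects $(s,n)$, with $s\in\{0,1\}$ and $n\in\mathbb{N}$, and tensor $(s,n)\otimes(s',n')=(\max(s,s'),n+n')$.
Its morphisms are
\[
\cat{W}((s,n),(s',j))=
\begin{cases}
\cat{G}(P^n,P^j)&\text{if }s=1,\\
\cat{G}_0(P^n,P^j)&\text{if }s=s'=0,\\
\varnothing&\text{otherwise.}
\end{cases}
\]
Composition, tensor, comonoids and conditionals are those of $\cat{G}$ and $\cat{G}_0$, so $\cat{W}$ is a Markov category.
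We write $A=(1,0)$ and $P^j=(0,j)$.
The only points of $\cat{W}$ are the $t^{\otimes j}$, while the morphisms $A\to P^j$ are all the states of $\cat{G}$.
Among them are $t$, $o$ and $w=(\nu,\nu\xi)$.

\begin{theorem}\label{th:plane}
Let $e=w;t^\circ\colon A\to I$ in $\Ex(\cat{W})$.
\begin{enumerate}
\item[(i)] For all $g,g'\colon A\to Y$ in $\cat{W}$, the equation $e\cdot g=e\cdot g'$ implies $g=g'$.
\item[(ii)] Every copy-discard functor from $\Ex(\cat{W})$ to a category with comparators identifies $e\cdot o$ and $e\cdot t$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $m\colon A\to P^j$, put $\lambda(m)=1$ if, almost surely, no output lies on the horizontal axis and outputs with the same first coordinate are equal.
Otherwise, put $\lambda(m)=0$.
Equivalently, $\lambda(m)=1$ when each output is $t$ or of the form $(\nu,\nu\xi)$, and no $\nu$ occurs with two different $\xi$.

We claim that $(m,t^{\otimes j})\mapsto\lambda(m)$ is a likelihood on $A$.
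Only (L2) needs an argument, and both of its sides vanish if $\lambda(m)=0$.
Assume $\lambda(m)=1$, and consider the outputs of $c$.
\begin{itemize}
\item An output $(\alpha,0)$, or $(\alpha_\xi,\alpha_\xi\xi)$ with $\alpha_\xi=0$, lies on the axis in both $m\cc c$ and $c(t^{\otimes j})$.
\item An output $(a_i,a_i\xi)$ becomes $o$ in $c(t^{\otimes j})$.
In $m\cc c$, it becomes $o$ if the $i$th output of $m$ is $t$.
Otherwise it uses a $\nu$ of $m$ with a second $\xi$.
\end{itemize}
In these cases both sides vanish.
In the remaining case, each output of $c$ is an input, $t$, or $(\nu,\nu\xi)$ with $\nu$ drawn by $c$.
Both sides are then $1$ exactly when no such $\nu$ occurs with two different $\xi$.
This proves the claim.

Since $\lambda(w)=1$, every $m$ with $[m,t^{\otimes j}]=e$ has $\lambda(m)=1$.
Such an $m$ lists copies of $t$ and of independent samples from $w$.
The support of $w$ is the whole plane, so $t^{\otimes j}$ lies in the support of $m$.
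By Lemma~\ref{lem:plane}, any two conditionals of a morphism with marginal $m$ agree at $t^{\otimes j}$.
So $\equiv_e$ is equality, and Theorem~\ref{th:main} applies.

(ii) We first work in $\Ex(\cat{G})$, where $o$ can be observed.
Consider the morphisms
\[
\gamma=(\nu,0),\qquad c(a,b)=(a,a\xi),\qquad d(a,b)=(a,0).
\]
They satisfy $w;\pair{d,\id}=\gamma\cc c$ and $t;d=o=o;c$.
By (L1)--(L3),
\begin{align*}
[w,t]&=[w;\pair{\id,d},\ t\otimes o]\\
&=[\gamma\cc c,\ o\otimes t]=[\gamma,o]\,[o,t].
\end{align*}
The morphisms $\id_P$ and $\eps;o$ are $o$-almost surely equal, and their values at $t$ are $t$ and $o$.
So $t\equiv_{[o,t]}o$, and therefore $[w,t]\cdot o=[w,t]\cdot t$ in $\Ex(\cat{G})$.

Now let $F\colon\Ex(\cat{W})\to\cat{D}$ be a copy-discard functor into a category with comparators.
Let $\cat{D}_A$ be the category whose morphisms $X\to Y$ are the morphisms $FA\otimes X\to Y$ of $\cat{D}$, composed and tensored by copying $FA$.
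It is a copy-discard category, with caps $\eps_{FA}\otimes\capp$.
Since $\cat{W}(A\otimes P^n,P^j)=\cat{G}(P^n,P^j)$, the functor $F$ induces a copy-discard functor $\cat{G}\to\cat{D}_A$, which extends to $\Ex(\cat{G})$.
By Lemma~\ref{lem:unique}, the extension sends $t^\circ$ to $\eps_{FA}\otimes F(t^\circ)$.
The equation above thus becomes $F(e\cdot o)=F(e\cdot t)$.
\end{proof}

\begin{corollary}
The partial Markov category $\Ex(\cat{W})$ embeds in no copy-discard category with comparators.
In particular, $(\ast)$ is false, and totality cannot be dropped from the embedding of Theorem~\ref{th:sure}.
\end{corollary}

\begin{remark}
It follows that $\Ex(\C)\to\Cmp(\C)$ need not be faithful, contrary to~\cite[Proposition V.2]{DLR23}; the argument given there compares only the generators $k^\circ$.
The counterexample does not depend on (O2), since morphisms that differ in $\Ex(\cat{W})$ still differ when an axiom is omitted.
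The normalisation theorem of~\cite{DLR23} does not use that proposition.
\end{remark}

\section{Conclusions and further work}
We have described the free theory of observations over any partial Markov category: its effects are presented by the chain rule, and its posteriors are unique up to the choice of conditionals.
Comparators can be added to every Markov category while keeping conditionals and without changing its total morphisms.
With equality tests, they come for free from observations and perform Bayesian updates.
Without equality tests, they may force well-defined posteriors to collapse.

\subsection{Further work}
Theorem~\ref{th:tests} characterises when $\Ex(\C)$ is discrete, but we have not characterised the weaker property of embedding in a discrete partial Markov category.
One case that our counterexamples leave open is that of closed programs, under precise supports, when new total morphisms are allowed: Theorem~\ref{th:coin} keeps normalisations in the base, and Theorem~\ref{th:plane} uses a parameter.

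Theorem~\ref{th:main} reduces equality to a presentation, which we have solved for finite, Borel and Gaussian kernels.
It would be useful to compute likelihood monoids for other families closed under conditioning, and to find one that is nonlinear and keeps the posteriors of observations of probability zero.

\begin{thebibliography}{DLRSS25}

\bibitem[CJ19]{CJ19}
Kenta Cho and Bart Jacobs.
Disintegration and Bayesian inversion via string diagrams.
\emph{Mathematical Structures in Computer Science}, 29(7), 2019.

\bibitem[DLR23]{DLR23}
Elena Di Lavore and Mario Rom\'an.
Evidential decision theory via partial Markov categories.
In \emph{LICS}, 2023. arXiv:2301.12989.

\bibitem[DLRS25]{DLRS25}
Elena Di Lavore, Mario Rom\'an, and Pawe{\l} Soboci\'nski.
Partial Markov categories.
arXiv:2502.03477, 2025.

\bibitem[DLRSS25]{DLRSS25}
Elena Di Lavore, Mario Rom\'an, Pawe{\l} Soboci\'nski, and M\'ark Sz\'eles.
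Order in partial Markov categories.
In \emph{MFPS}, 2025. arXiv:2507.19424.

\bibitem[FGL$^+$23]{FGL23}
Tobias Fritz, Tom\'a\v{s} Gonda, Antonio Lorenzin, Paolo Perrone, and Dario Stein.
Absolute continuity, supports and idempotent splitting in categorical probability.
arXiv:2308.00651, 2023.

\bibitem[Fic70]{Fic70}
K.~Fichtner.
Eine Bemerkung \"uber Mannigfaltigkeiten universeller Algebren mit Idealen.
\emph{Monatsberichte der Deutschen Akademie der Wissenschaften zu Berlin}, 12, 1970.

\bibitem[Fri20]{Fri20}
Tobias Fritz.
A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics.
\emph{Advances in Mathematics}, 370:107239, 2020.

\bibitem[Jac21]{Jac21}
Jules Jacobs.
Paradoxes of probabilistic programming.
\emph{Proceedings of the ACM on Programming Languages}, 5(POPL), 2021.

\bibitem[LT23]{LT23}
Robin Lorenz and Sean Tull.
Causal models in string diagrams.
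arXiv:2304.07638, 2023.

\bibitem[PTSZ24]{PTSZ24}
Robin Piedeleu, Mateo Torres-Ruiz, Alexandra Silva, and Fabio Zanasi.
A complete axiomatisation of equivalence for discrete probabilistic programming.
arXiv:2408.14701, 2024.

\bibitem[SM25]{SM25}
Areeb Shah Mohammed.
Partializations of Markov categories.
arXiv:2509.05094, 2025.

\bibitem[SS21]{SS21}
Dario Stein and Sam Staton.
Compositional semantics for probabilistic programs with exact conditioning.
In \emph{LICS}, 2021. arXiv:2101.11351.

\bibitem[SS24]{SS24}
Dario Stein and Sam Staton.
Probabilistic programming with exact conditions.
\emph{Journal of the ACM}, 71(1), 2024. arXiv:2312.17141.

\bibitem[SZPS24]{SZPS24}
Dario Stein, Fabio Zanasi, Robin Piedeleu, and Richard Samuelson.
Graphical quadratic algebra.
arXiv:2403.02284, 2024.

\bibitem[vN51]{vN51}
John von Neumann.
Various techniques used in connection with random digits.
\emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38, 1951.

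\end{thebibliography}

\appendices
\section{Proofs from Section~\ref{sec:exact}}\label{app:proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:programs}}]
Define the composite and the tensor of programs $(f,k)$ and $(f',k')$ to be
\begin{gather*}
(f;(\id_K\otimes f'),\ k\otimes k'),\\
((f\otimes f');(\id_K\otimes\sigma_{Y,K'}\otimes\id_{Y'}),\ k\otimes k').
\end{gather*}
Denotation preserves both operations, because $(k\otimes k')^\circ=k^\circ\otimes k'^\circ$.
A morphism $f$ of $\C$ is denoted by $(f,\id_I)$, and $k^\circ$ is denoted by $(\id_K,k)$.
So every morphism of $\Ex(\C)$ is denoted by a program.

Both operations are strictly associative and unital.
The interchange law and naturality of the symmetries hold up to a permutation of the observed wires, which is an instance of (M2).
We check that $\sim$ is a congruence, by composing or tensoring each move with a fixed program $(f_0,k_0)$.

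For (M2), this replaces $\varphi$ by $\varphi\otimes\id$ or $\id\otimes\varphi$.
For the other two moves, we first use (M2) to bring the wire $K$ to the front.
Then (M1) becomes (M1) for a different $f$.
For (M3), there are three cases.
\begin{itemize}
\item Postcomposition replaces $v$ by $v;(\id_L\otimes f_0)$.
\item Precomposition replaces $u$ by $f_0;(\id_{K_0}\otimes u);(\sigma\otimes\id_Z)$, the object $Z$ by $K_0\otimes Z$, and $v$ by $(\sigma\otimes\id_Z);(\id_{K_0}\otimes v)$.
\item Tensoring on either side replaces $u$ by $u\otimes f_0$ and $v$ by $v\otimes\id$, up to symmetries.
\end{itemize}
Each modification of $v$ commutes with evaluation at $k$, so we again obtain an instance of (M3).

Hence programs modulo $\sim$ form a symmetric monoidal category $\cat{P}$.
The strict symmetric monoidal functor $f\mapsto(f,\id_I)$ makes it a copy-discard category.
The program $(\id_K,k)$ is an observation of $k$ in $\cat{P}$.
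Indeed, (O1) reads $(\delta_K,k)\sim(\id_K\otimes k,\,k)$, which is (M3) with $u=v=\id_K$ and $Z=L=I$.
Likewise, (O2) reads $(k,k)\sim(\id_I,\id_I)$, which is (M1).
The universal property gives a functor $\Ex(\C)\to\cat{P}$, and it sends $f;(k^\circ\otimes\id)$ to the class of $(f,k)$.
So programs with the same denotation are related by $\sim$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:gauss}}]
Let $m\colon X\to K$ have affine mean $M\colon X\to K$ and covariance $\Sigma$, seen as a positive semidefinite form on the dual space $K^*$.
For a point $k$, define the linear map $\rho\colon K^*\to V$ by $\rho(\zeta)(x)=\zeta(k-M(x))$.
Put
\[
U=\rho(\ker\Sigma),\quad r=\operatorname{rank}\Sigma,\quad q=\sum_{i=1}^r\rho(\zeta_i)^2,
\]
where $\zeta_1,\dots,\zeta_r$ are orthonormal for $\Sigma$.
Two choices of the $\zeta_i$ differ by an orthogonal matrix and by elements of $\ker\Sigma$, so $q$ is well defined in $\mathrm{Sym}^2(V/U)$.

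The triple is unchanged when an affine isomorphism of $K$ is applied to both $m$ and $k$.
It is additive on pairings $\pair{m,n}$, and it is zero on $(\eps;k,\,k)$.
If $c$ has mean $(z,x)\mapsto Hz+R(x)$, the isomorphism $(z,y)\mapsto(z,\ y-H(z-k))$ fixes $k\otimes l$ and turns $m\cc c$ into $\pair{m,c(k)}$.
So the triple satisfies (L1)--(L3), and it defines a homomorphism out of $\Lik(X)$.

By Lemma~\ref{lem:iso}, every element of $\Lik(X)$ can be written as
\[
[(u_1,\dots,u_j,\ a_1+\nu_1,\dots,a_r+\nu_r),\ 0],
\]
with $u_i,a_i\in V$ and independent standard normal variables $\nu_i$.
Its triple is $(\operatorname{span}(u_i),\,r,\,\sum a_i^2)$, so all triples occur.
By Lemma~\ref{lem:iso} and (L1), the element is unchanged if we apply an invertible matrix to the $u_i$, delete those that vanish, add elements of $U$ to the $a_i$, or apply an orthogonal matrix to the $a_i$.
Two families of $r$ vectors in $V/U$ with the same sum of squares differ by an orthogonal matrix.
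Hence the triple determines the element.

Finally, let $c,c'$ have means $Hz+R(x)$ and $H'z+R'(x)$.
Comparing the means and covariances of the joint laws, $m\cc c=m\cc c'$ holds exactly when $c$ and $c'$ have the same covariance and
\[
(H-H')\Sigma=0,\qquad R'-R=(H-H')M.
\]
The means of $c(k)$ and $c'(k)$ then differ by $(H-H')(k-M)$.
The rows of $H-H'$ are arbitrary elements of $\ker\Sigma$, so the coordinates of this difference are arbitrary elements of $U$.
Every $g$ has the form $c(k)$, by taking $H=0$.
Since $U$ depends only on $e$, this describes $\equiv_e$.
\end{proof}

\end{document}
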